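\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\E}{\mathbb{E}}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\one}{\mathbf{1}}

\title{Tight MMS Guarantees for Chores with Online Agent Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dividing $m$ indivisible chores among $n$ agents who arrive one at a time and must be served on arrival. In the two settings introduced by Li, Lin, Miao and Wu, we determine the best deterministic approximation of the maximin share (MMS) up to an additive constant. Both answers are given by the function
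\[
\Gamma(n,x)=n\bigl(1-(1+x/n)^{-1/n}\bigr)=\Theta\bigl(\min\{n,\log(1+x/n)\}\bigr).
\]

For subadditive costs and no prior information, the optimal ratio is $\Gamma(n,m)+O(1)$. We also characterize, up to a constant factor, how the ratio can depend on the unknown number of types.

For $k$ additive types known in advance, the optimal ratio is $\Gamma(n,\min\{m,\log_2k\})+O(1)$, and a polynomial-time algorithm attains it. This lowers the previous bound of $O(\log k)$ to a tight $(1+o(1))\log\log k$, and gives a constant ratio for up to $2^{O(n)}$ types. For an absolute constant $\gamma>0$ and $36\le k\le e^{\gamma n}$, the optimal ratio is exactly $2$. A randomized version needs no knowledge of the types and, against an oblivious adversary, is $2$-MMS with probability $1-e^{-\Omega(n)}$.
\end{abstract}

\section{Introduction}

In the fair allocation of chores, a set $M$ of $m$ indivisible tasks is divided among $n$ agents, each of whom measures bundles by her own cost function. A standard benchmark is the \emph{maximin share} (MMS), due to Budish~\cite{Bud11}. It is the least number $\mu$ such that the agent can split $M$ into $n$ bundles, none of which costs her more than $\mu$. An allocation is $\alpha$-MMS if nobody pays more than $\alpha$ times her share.

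Often the tasks are fixed in advance, while the people who will carry them out appear over time. Kulkarni, Mehta and Shahkar~\cite{KMS25} introduced this agent-arrival model for goods, and Li, Lin, Miao and Wu~\cite{LLMW26} introduced it for chores.

\paragraph{The Model.}
The algorithm knows $M$ and $n$. Each arriving agent reveals her cost function and receives a bundle that cannot be changed later. After the last arrival, no chore may remain. Agents with the same cost function have the same \emph{type}. In the \emph{uninformed} setting nothing else is known. In the \emph{known-types} setting the algorithm is given a list of $k$ types, but is not told which of them will arrive or how often.

\paragraph{Previous Bounds.}
For the uninformed setting with subadditive costs and $k$ types, Li et al.~\cite{LLMW26} obtained the ratio $O(\min\{n,k\log^{1+\epsilon}k,\log m\})$. Their lower bounds nearly match this in each parameter separately.

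For known additive types they obtained $O(\min\{\log k,\log(kn)/\log\log(kn)\})$, against a lower bound of $\Omega(\log\log k)$. For binary costs with $k\le n$ they gave a $3$-competitive algorithm and a lower bound of $2$. They left the following questions open.

\begin{quote}
\emph{Is a constant ratio possible for general additive costs when $k\le n$? How large can $k$ be before constant ratios become impossible?}
\end{quote}

Li, Wang and Wu~\cite{LWW26} then studied randomized algorithms against an oblivious adversary. Without knowing the types, they achieve $2+o(1)$ for additive costs, in expectation and with high probability. For binary costs they achieve $2$ with probability $1-e^{-\Omega(n)}$.

We answer both questions and close the gaps in the deterministic bounds.

\subsection{Our Contributions}

Our bounds are stated in terms of
\[
\Gamma(n,x):=n\left(1-\Bigl(1+\frac xn\Bigr)^{-1/n}\right),
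\]
which lies between $(1-1/e)\min\{n,\log(1+x/n)\}$ and $\min\{n,\log(1+x/n)\}$. We start with the uninformed setting.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
{\bf Result 1} (Corollary~\ref{cor:uninformed} and Theorem~\ref{thm:uninformed-lower}){\bf .}
{\em For unknown subadditive costs, the optimal deterministic ratio lies between $\Gamma$ and $\Gamma+4$, where $\Gamma=\Gamma(n,m)$. If the agents belong to $k$ unknown types, one algorithm achieves
\[
O\bigl(\min\{1+\Gamma,\ k\log(2+\Gamma),\ k\log k\,(\log\log k)^2\}\bigr).
\]}
\end{tcolorbox}

In particular, $\log m$ improves to $1+\log(1+m/n)$. There is no single best dependence on $k$, because a better guarantee for few types must be paid for when there are many. We characterize this trade-off up to a constant factor (Corollary~\ref{cor:profile}). Result~1 comes from a sharper analysis of the algorithm and the hard instances of~\cite{LLMW26}. Our main result needs a new algorithm.

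\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
{\bf Result 2} (Theorem~\ref{thm:known}){\bf .}
{\em For $k\ge2$ known additive types, let $b=\min\{m,\lfloor\log_2k\rfloor\}$. A deterministic polynomial-time algorithm achieves the ratio $\Gamma(n,b)+18$. No deterministic algorithm does better than $\Gamma(n,b)$, even for binary costs.}
\end{tcolorbox}

As a function of $k$ alone, the optimal ratio is therefore $(1+o(1))\log\log k$, an exponential improvement on $O(\log k)$. As $n$ grows, with $m$ unrestricted, the ratio stays bounded if and only if $k\le2^{O(n)}$. Below a smaller exponential threshold we find its exact value.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
{\bf Result 3} (Theorems~\ref{thm:two} and~\ref{thm:two-lower}){\bf .}
{\em For $2\le k\le e^{n/10^7}$ known additive types, there is a deterministic polynomial-time $2$-competitive algorithm. The ratio $2$ is optimal when $k\ge36$.}
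\end{tcolorbox}

For large $n$, this improves the $3$-competitive algorithm of~\cite{LLMW26} in the ratio, the class of costs and the number of types. We have not optimized the constants. For binary costs with $k\le n$ and $n$ too small for Result~3, their ratio of $3$ remains better than ours.

The algorithms behind Results~2 and~3 use the list of types only to derandomize their choices. Their randomized versions therefore work without it. This gives a $2$-MMS allocation with probability $1-e^{-\Omega(n)}$ for all additive costs (Theorem~\ref{thm:random}), which removes the $o(1)$ term from the high-probability guarantee of~\cite{LWW26}.

\subsection{Technical Overview}

\paragraph{Countdowns.}
A partition fixed before the arrivals cannot beat $\Omega(\log k/\log\log k)$~\cite{LLMW26}, so the bundles must adapt. A natural adaptive rule gives each agent the same fraction of every remaining chore and then rounds, as in~\cite{LWW26}. The difficulty is at the end, when few agents remain and some type may still find about $\log k$ of the remaining chores expensive.

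We give each chore $e$ its own integer counter $y_e$. If $e$ is cheap for the current agent relative to $y_e$, she is offered a $1/y_e$ fraction of it and the counter drops by one. Otherwise the chore waits. We round so that the potential
\[
\sum_{t}\ \prod_{e\text{ unallocated}}\Bigl(1+\frac{\lambda c_t(e)}{y_e}\Bigr)
\]
never increases. This one bound shows both that the offered fractions have small total cost and that only $O(\log k)$ chores wait in any round. A chore that survives must wait in half of the rounds, so only $O(\log k)$ chores survive, whatever $m$ is. The uninformed algorithm then allocates them. In effect, knowing the types replaces $m$ by $\log k$.

\paragraph{Two kinds of bundles.}
Rounding can add the cost of one chore. With a budget of $2$, this seems to allow each agent a fractional load of only $1$, which leaves no agents for the final stage. We gain the missing slack by letting an agent take either two large chores or a bundle of small ones. Both options support a fractional load of $4/3$. We show that one of the two always keeps the potential from increasing.

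\subsection{Related Work}

\paragraph{Online MMS Allocation.}
The closest works are~\cite{LLMW26,LWW26}, discussed above. For goods with $k$ known types, Kulkarni et al.~\cite{KMS25} guaranteed a $1/k$ fraction of the MMS, and Zhou~\cite{Zho26} showed that the optimal fraction is $\Theta(k^{-1/2})$. Chawla et al.~\cite{CHKMS26} gave randomized algorithms for goods with unknown valuations. For the model in which the items arrive online, see Zhou, Bai and Wu~\cite{ZBW23}.

\paragraph{Offline MMS Allocation for Chores.}
Additive costs admit $13/11$-MMS allocations~\cite{HS23}, and $(1+\epsilon)$-MMS allocations when $n$ is large enough~\cite{LLTWZ26}. For subadditive costs, Li, Wang and Zhou~\cite{LWZ23} obtained the ratio $O(\min\{n,\log m\})$.

\paragraph{Dependent Rounding.}
Our rounding step (Lemma~\ref{lem:round}) is not new. It is a weighted form of pipage rounding~\cite{AS04,Sri01,BPRST14}, derandomized by a concave pessimistic estimator as in Harvey and Olver~\cite{HO14}. Li, Wang and Wu~\cite{LWW26} use the same pairwise rounding in the present model. Potentials that sum an exponential or a product over the types appear in~\cite{LLMW26,Zho26}. The idea of keeping the remaining chores affordable for every type is the \emph{universal residual} of~\cite{LLMW26}. Our new ingredients are the counters, the bound on the number of surviving chores, and the choice between two kinds of bundles.

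\section{Preliminaries}

We write $[q]=\{1,\dots,q\}$, and $\log$ denotes the natural logarithm. The agents arrive in the order $1,\dots,n$, and $m=|M|\ge1$. Cost functions $c:2^M\to\mathbb R_{\ge0}$ are monotone with $c(\varnothing)=0$.

\begin{definition}[Classes of Costs]
A cost function $c$ is \emph{subadditive} if $c(S\cup T)\le c(S)+c(T)$ for all $S,T\subseteq M$. It is \emph{additive} if $c(S)=\sum_{e\in S}c(e)$ for all $S$, and \emph{binary} if it is additive with every $c(e)\in\{0,1\}$.
\end{definition}

\begin{definition}[Maximin Share]
The \emph{maximin share} $\MMS(c)$ is the minimum of $\max_jc(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $M$. A partition attaining the minimum is an \emph{MMS partition}, and we fix one for each $c$. An allocation is \emph{$\alpha$-MMS} if it assigns all chores and each agent with cost function $c$ pays at most $\alpha\cdot\MMS(c)$.
\end{definition}

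An algorithm is \emph{$\alpha$-competitive} if its allocation is $\alpha$-MMS for every arrival sequence. For subadditive costs, every complete allocation is $n$-MMS. A binary cost function with $a$ chores of cost one has share $\lceil a/n\rceil$. Algorithms are deterministic except in Section~\ref{sec:random}.

\begin{lemma}\label{lem:gamma}
The function $\Gamma(n,x)$ is increasing in $x\ge0$. For every $a\ge1$, we have $\Gamma(n,ax)\le\Gamma(n,x)+\log a$. Moreover,
\[
(1-1/e)\min\{n,\log(1+x/n)\}\le\Gamma(n,x)\le\min\{n,\log(1+x/n)\}.
\]
\end{lemma}
\begin{proof}
Put $u=\log(1+x/n)$, so that $\Gamma(n,x)=n(1-e^{-u/n})$. As a function of $u\ge0$, this is increasing, concave, $1$-Lipschitz and less than $n$. It equals $0$ at $u=0$ and $(1-1/e)n$ at $u=n$. Replacing $x$ by $ax$ raises $u$ by at most $\log a$. All claims follow.
\end{proof}

\section{Unknown Subadditive Cost Functions}\label{sec:uninformed}

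In this section the algorithm knows only $n$ and $m$, and $k$ is the number of types that actually arrive.

\subsection{The Online Algorithm}

Let $R$ be the set of unallocated chores and let $\ell\in[n]$. In a \emph{greedy round with quota $\ell$}, the agent selects the $\ell$ bundles of her MMS partition that contain the most chores of $R$, and takes those chores. She pays at most $\ell$ times her share, and the number of chores she takes is at least
\begin{equation}\label{eq:greedy}
\max\bigl\{\lceil\ell|R|/n\rceil,\ \min\{\ell,|R|\}\bigr\}.
\end{equation}
The second term holds because either all selected bundles meet $R$, or they cover $R$.

Algorithm~\ref{alg:greedy} is the algorithm of~\cite{LLMW26}, with its parameters left free.

\begin{algorithm}[htb]
\caption{Greedy allocation for subadditive costs}\label{alg:greedy}
\KwIn{$M$, $n$, a nondecreasing function $f$ on the positive integers with positive integer values, and $L\in[n]$}
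\For{$i=1,\dots,n$}{
Let $k_i$ be the number of distinct types among agents $1,\dots,i$\;
Serve agent $i$ by a greedy round with quota $\min\{f(k_i),L\}$\;
}
\end{algorithm}

\begin{theorem}\label{thm:uninformed}
Let $\eta=\sum_{r:f(r)<L}1/f(r)$. Suppose that $\eta<1$, and that either $L=n$ or $(1-\eta)L\ge\Gamma(n,m)+3$. Then Algorithm~\ref{alg:greedy} is $\min\{f(k),L\}$-competitive.
\end{theorem}

The following lemma counts the rounds needed to allocate a given number of chores.

\begin{lemma}\label{lem:cleanup}
Let $\ell\in[n]$ satisfy $\ell\ge\Gamma(n,x)$. Any set of at most $x$ chores is exhausted within $n(\Gamma(n,x)+3)/\ell$ greedy rounds with quota $\ell$. For additive costs, the same can be done in polynomial time.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma(n,x)$. If $\ell=n$, one round suffices. Otherwise, since $\Gamma/\ell\le1$, Bernoulli's inequality gives $(1-\ell/n)^{\Gamma/\ell}\le1-\Gamma/n$. By~\eqref{eq:greedy}, the number of chores left after $\lceil n\Gamma/\ell\rceil$ rounds is at most
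\[
x\Bigl(1-\frac\ell n\Bigr)^{n\Gamma/\ell}\le x\Bigl(1-\frac\Gamma n\Bigr)^n=\frac{x}{1+x/n}<n.
\]
By~\eqref{eq:greedy} again, another $\lceil n/\ell\rceil$ rounds remove them. The total is at most $n(\Gamma+1)/\ell+2\le n(\Gamma+3)/\ell$.

For additive costs, let the agent instead take her cheapest chores in $R$, as many as~\eqref{eq:greedy} specifies. This costs her no more than the greedy round and needs no MMS partition. The count above used only~\eqref{eq:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uninformed}]
Every quota is at most $\min\{f(k),L\}$, so it suffices to show that all chores are allocated. Suppose that one remains.

Call agent $i$ \emph{early} if $f(k_i)<L$. The early agents form a prefix of the arrival order, and we count them as in~\cite{LLMW26}. Number the types by first appearance. An early agent of type $r$ has $k_i\ge r$, so $f(r)<L$ and her quota is at least $f(r)$. Since she does not take everything, she empties at least $f(r)$ previously nonempty bundles of the MMS partition of type $r$. Hence at most $n/f(r)$ early agents have type $r$.

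It follows that at least $(1-\eta)n>0$ agents have quota $L$. If $L=n$, the first of them takes all remaining chores. Otherwise there are at least $n(\Gamma(n,m)+3)/L$ of them, and Lemma~\ref{lem:cleanup} shows that no chore remains. Both cases give a contradiction.
\end{proof}

\begin{corollary}\label{cor:uninformed}
Let $\Gamma=\Gamma(n,m)$.
\begin{enumerate}
\item[(a)] There is a $(\lceil\Gamma\rceil+3)$-competitive algorithm.
\item[(b)] Fix a nondecreasing function $\varphi\ge1$ with $\sum_r1/\varphi(r)<\infty$. There is an algorithm with ratio $O(\min\{1+\Gamma,\ k\log(2+\Gamma),\ \varphi(k)\})$. For example, one may take $\varphi(k)=\Theta(k\log k\,(\log\log k)^2)$ for large $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take $L=\min\{n,\lceil\Gamma\rceil+3\}$ and $f\equiv L$, so that $\eta=0$.

For (b), let $s=\sum_r1/\varphi(r)$, and take $L=\min\{n,2\lceil\Gamma\rceil+6\}$ and
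\[
f(r)=\min\bigl\{\lceil4r(1+\log L)\rceil,\ \lceil4s\varphi(r)\rceil\bigr\}.
\]
The first expression is below $L$ only if $r<L$. Therefore
\[
\eta\le\sum_{r<L}\frac1{4r(1+\log L)}+\sum_{r\ge1}\frac1{4s\varphi(r)}\le\frac12,
\]
and Theorem~\ref{thm:uninformed} applies.
\end{proof}

\subsection{Lower Bounds}

We use the nested instances of~\cite{LLMW26}, and keep track of $n$, $m$ and $k$ together.

\begin{theorem}\label{thm:uninformed-lower}
Fix $n$ and $m$, and let $\Gamma=\Gamma(n,m)$. Consider an algorithm for binary costs.
\begin{enumerate}
\item[(a)] Its competitive ratio is at least $\Gamma$.
\item[(b)] Suppose that for every $k$ it is $g(k)$-competitive on instances with $k$ types, where $g\ge1$ is nondecreasing. Then $\sum_{r:g(r)\le\Gamma/16}1/g(r)<8$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let the ratio be $\alpha$. We may assume $\alpha<n$. Each agent has cost one on the chores that are unallocated when she arrives, and zero elsewhere. Let $r_i$ be their number for agent $i$. Her share is at most $(r_i+n)/n$, so
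\[
r_{i+1}+n\ge(1-\alpha/n)(r_i+n).
\]
Since $r_1=m$ and $r_{n+1}=0$, we get $n\ge(1-\alpha/n)^n(m+n)$. This is equivalent to $\alpha\ge\Gamma$.

(b) Suppose not, and let $h$ be the least integer with $\sum_{r\le h}1/g(r)\ge8$. Then $1\le g(h)\le\Gamma/16\le n/16$. Minimality gives $(h-1)/g(h)<8$, so $h<9g(h)<\Gamma$. Since $\Gamma\ge16$, Lemma~\ref{lem:gamma} yields $m/n\ge e^\Gamma-1\ge2^h$.

The agents arrive in phases $r=1,\dots,h$, and we stop once $n$ have arrived. Let $A_r$ be the set of unallocated chores when phase $r$ begins. This phase has $\lfloor n/(4g(r))\rfloor\ge n/(8g(r))$ agents, whose cost is one on $A_r$ and zero elsewhere.

The sequence could end without any further type, so each agent of phase $r$ receives at most $g(r)\lceil|A_r|/n\rceil$ chores. If $|A_r|\ge n$, this is at most $2g(r)|A_r|/n$, and the phase removes at most half of $A_r$. By induction, at least $m/2^h\ge n$ chores remain throughout. But the phases contain all $n$ agents by the choice of $h$, a contradiction.
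\end{proof}

Thus Algorithm~\ref{alg:greedy} can match any achievable dependence on $k$.

\begin{corollary}\label{cor:profile}
If some algorithm has the guarantee $g$ of Theorem~\ref{thm:uninformed-lower}(b) for binary costs, then Algorithm~\ref{alg:greedy} with suitable parameters is $\lceil40g(k)\rceil$-competitive for subadditive costs, for all $k$ simultaneously.
\end{corollary}
\begin{proof}
Take $f=\lceil40g\rceil$ and $L=\min\{n,2\lceil\Gamma\rceil+6\}$. If $f(r)<L$, then $40\le40g(r)<2\Gamma+8$. This gives $\Gamma>16$ and hence $g(r)<\Gamma/16$. So $\eta\le8/40$, and Theorem~\ref{thm:uninformed} applies.
\end{proof}

\section{Known Additive Cost Function Types}\label{sec:known}

The algorithm is now given a list of at most $k$ additive types $c_t$. An agent whose costs are all zero can take every remaining chore, so we ignore such types. We scale each other type so that $\max\{c_t(M)/n,\max_ec_t(e)\}=1$. Then
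\[
c_t(e)\le1\ \text{ for all }e,\qquad c_t(M)\le n,\qquad\MMS(c_t)\ge1.
\]

\begin{theorem}\label{thm:known}
Let $k\ge2$ and $b=\min\{m,\lfloor\log_2k\rfloor\}$. There is a polynomial-time algorithm with ratio $\lceil\Gamma(n,b)\rceil+17$. There is also a list of at most $k$ binary types for which every algorithm has ratio at least $\Gamma(n,b)$.
\end{theorem}

\subsection{From Fractional Bundles to Integral Bundles}

We need the following known form of dependent rounding~\cite{Sri01,BPRST14,HO14,LWW26}, and include a proof for completeness. For vectors $a^1,\dots,a^k\in\mathbb R_{\ge0}^R$ and $x\in[0,1]^R$, define
\begin{equation}\label{eq:F}
F(x)=\sum_t\prod_{e\in R}\bigl(1+(1-x_e)a^t_e\bigr).
\end{equation}
At the indicator vector of a set $S$, this equals $F(\one_S)=\sum_t\prod_{e\in R\setminus S}(1+a_e^t)$.

\begin{lemma}\label{lem:round}
Let $x\in[0,1]^R$, $w\in\mathbb R^R_{\ge0}$ and $\omega>0$, with $w_e\le\omega$ whenever $x_e>0$. In polynomial time we can find $S\subseteq R$ such that
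\begin{enumerate}
\item[(i)] $S$ contains every $e$ with $x_e=1$ and no $e$ with $x_e=0$;
\item[(ii)] $\sum_{e\in S}w_e<\sum_{e\in R}w_ex_e+\omega$;
\item[(iii)] $F(\one_S)\le F(x)$.
\end{enumerate}
There is also a randomized procedure that does not read the vectors $a^t$, always satisfies (i) and (ii), and satisfies $\E[F(\one_S)]\le F(x)$.
\end{lemma}
\begin{proof}
We only change fractional coordinates, which gives (i). The function $F$ is nonincreasing in each coordinate. First round up every fractional coordinate of weight zero.

While two coordinates $e\ne e'$ are fractional, consider the segment of points $x+s(w_{e'}\one_e-w_e\one_{e'})$ that lie in $[0,1]^R$. The weighted sum is constant on this segment, and each endpoint has fewer fractional coordinates than $x$. Along the segment, term $t$ of $F$ is a polynomial in $s$ of degree at most two. Its coefficient of $s^2$ is $-w_ew_{e'}a^t_ea^t_{e'}$ times a positive number. Hence $F$ is concave on the segment.

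The deterministic procedure moves to an endpoint with the smaller value of $F$. The randomized procedure moves to a random endpoint whose expectation is $x$. By concavity, $F$ does not increase in the first case and does not increase in expectation in the second.

Finally, if one fractional coordinate remains, round it up. This does not increase $F$ and adds less than $\omega$ to the weighted sum.
\end{proof}

\subsection{The Countdown Algorithm and Its Invariant}

The next algorithm reduces the number of unallocated chores to $O(\log k)$. It starts from a set $R_0$ with $c_t(R_0)\le D$ for every type, where $D>0$. It also takes a positive integer $T$ and a number $\Lambda>0$ with $k\le e^\Lambda$.

\begin{algorithm}[htb]
\caption{Countdown}\label{alg:countdown}
\KwIn{$R_0$, $D$, $T$, $\Lambda$ and the list of types}
$R\gets R_0$; \ $\lambda\gets T\Lambda/D$; \ $y_e\gets T$ for all $e\in R$\;
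\For{each of the next $2T$ agents, with cost function $c$}{
$C\gets\{e\in R:\lambda c(e)\le y_e\}$ \tcp*{the cheap chores}
For $e\in C$, set $x_e\gets1/y_e$ and $y'_e\gets y_e-1$\;
For $e\in R\setminus C$, set $x_e\gets0$ and $y'_e\gets y_e$\;
For all $t$ and $e\in R$, set $a^t_e\gets\lambda c_t(e)/y'_e$ if $y'_e\ge1$, and $a_e^t\gets0$ otherwise\;
Give the agent the set $S$ of Lemma~\ref{lem:round}, with $w=c$ and $\omega=1$\;
$R\gets R\setminus S$; \ $y\gets y'$\;
}
\end{algorithm}

A chore with $y'_e=0$ has $x_e=1$ and is allocated in that round. So every unallocated chore has a positive counter, and we may define
\[
\Phi(R,y)=\sum_t\prod_{e\in R}\Bigl(1+\frac{\lambda c_t(e)}{y_e}\Bigr).
\]

\begin{invariant}\label{inv:countdown}
At the start of every round, $\Phi(R,y)\le e^{2\Lambda}$.
\end{invariant}

\begin{lemma}\label{lem:countdown-potential}
Initially $\Phi\le ke^\Lambda$, and $\Phi$ never increases. In particular, Invariant~\ref{inv:countdown} holds.
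\end{lemma}
\begin{proof}
Initially each product is at most $\exp(\lambda c_t(R_0)/T)\le e^\Lambda$.

Now fix a round. We claim that $(1-x_e)a^t_e\le\lambda c_t(e)/y_e$ for every $t$ and $e\in R$. If $y'_e\ge1$, then $1-x_e=y'_e/y_e$ and equality holds. If $y'_e=0$, the left side is zero. Hence
\[
\Phi(R\setminus S,y')=F(\one_S)\le F(x)\le\Phi(R,y).\qedhere
\]
\end{proof}

The invariant controls both the agents' costs and the number of surviving chores.

\begin{lemma}\label{lem:countdown}
If Invariant~\ref{inv:countdown} holds, then each agent served by Algorithm~\ref{alg:countdown} pays at most $1+4D/T$, and at most $8\Lambda$ chores remain at the end.
\end{lemma}
\begin{proof}
Fix a round. The current agent's cost function $c$ is one of the types, so its product in $\Phi$ is at most $e^{2\Lambda}$. Take logarithms and use $\log(1+u)\ge\frac12\min\{u,1\}$ for $u\ge0$. This gives
\begin{equation}\label{eq:key}
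\lambda\sum_{e\in C}\frac{c(e)}{y_e}+|R\setminus C|
=\sum_{e\in R}\min\Bigl\{\frac{\lambda c(e)}{y_e},1\Bigr\}\le4\Lambda.
\end{equation}
Thus $\sum_ec(e)x_e\le4\Lambda/\lambda=4D/T$, and Lemma~\ref{lem:round}(ii) gives the cost bound.

Let $R^*$ be the set of chores remaining at the end. A chore of $R^*$ still has a positive counter, so it was cheap in at most $T-1$ rounds. It therefore belonged to $R\setminus C$ in more than $T$ of the $2T$ rounds. By~\eqref{eq:key}, $|R\setminus C|\le4\Lambda$ in every round. Counting pairs of a round and a chore that is not cheap in it, we get $T|R^*|\le2T\cdot4\Lambda$.
\end{proof}

\subsection{The Optimal Competitive Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Write $\Gamma=\Gamma(n,b)$.

\paragraph{Upper Bound.}
If $b=m$, apply Lemma~\ref{lem:cleanup} with quota $\min\{n,\lceil\Gamma\rceil+3\}$. Otherwise $b=\lfloor\log_2k\rfloor\ge1$, and $k<2^{b+1}\le e^{2b}$. Put $\ell=\lceil\Gamma\rceil+17$. If $\ell\ge n$, give all chores to the first agent. Assume from now on that $\ell<n$.

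First run Algorithm~\ref{alg:countdown} with
\[
R_0=M,\qquad D=n,\qquad\Lambda=2b,\qquad T=\Bigl\lceil\frac{4n}{\ell-1}\Bigr\rceil.
\]
By Lemma~\ref{lem:countdown}, each agent pays at most $\ell$, and at most $16b$ chores remain. Since $9\le\ell\le n$, the number of agents used is
\[
2T\le\frac{8n}{\ell-1}+2\le\frac{11n}\ell.
\]
Then allocate the remaining chores by Lemma~\ref{lem:cleanup} with quota $\ell$. Lemma~\ref{lem:gamma} gives $\Gamma(n,16b)\le\Gamma+\log16\le\Gamma+3\le\ell$, so this uses at most $n(\Gamma+6)/\ell$ agents. The two stages together use at most $n(\Gamma+17)/\ell\le n$ agents. Any later agents receive nothing.

The counters are integers between $0$ and $T$. For rational inputs, all numbers computed are therefore rationals of polynomial length, and the running time is polynomial.

\paragraph{Lower Bound.}
Choose $b$ chores, and list all $2^b\le k$ binary types that vanish on the other chores. This list contains every cost function that the adversary of Theorem~\ref{thm:uninformed-lower}(a) may need on the $b$ chosen chores. So the ratio is at least $\Gamma(n,b)$.
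\end{proof}

\begin{corollary}
Let $\alpha^*(n,k)$ be the optimal ratio for $k\ge2$ known additive types and an unrestricted number of chores.
\begin{enumerate}
\item[(a)] If $k\le2^n$, then $\alpha^*(n,k)\le18$.
\item[(b)] As $n\to\infty$, we have $\alpha^*(n,k)=O(1)$ if and only if $\log k=O(n)$.
\item[(c)] As $k\to\infty$, we have $\sup_n\alpha^*(n,k)=(1+o(1))\log\log k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $b=\lfloor\log_2k\rfloor$. Parts (a) and (b) follow from Theorem~\ref{thm:known} and Lemma~\ref{lem:gamma}. For (c), we always have $\Gamma(n,b)\le\log(1+b)$. Conversely, take $n=\lceil\log^2b\rceil$. Then $u=\log(1+b/n)=(1-o(1))\log b$ and $u/n\to0$. Hence $\Gamma(n,b)=n(1-e^{-u/n})=(1-o(1))\log b$.
\end{proof}

\section{A 2-Competitive Algorithm for Exponentially Many Types}\label{sec:two}

We keep the setting and the scaling of Section~\ref{sec:known}.

\begin{theorem}\label{thm:two}
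For $2\le k\le e^{n/10^7}$ known additive types, there is a polynomial-time $2$-competitive algorithm.
\end{theorem}

Algorithm~\ref{alg:countdown} meets a budget of $2$ if it is given about $8D$ agents. We therefore precede it by a stage that reduces the total remaining cost of every type to about $0.01n$, while using only about $0.88n$ agents.

\subsection{The Algorithm and the Invariant}

The hypothesis of the theorem implies $n>10^6$. Set
\[
\Lambda=\frac n{10^7},\qquad r=\lceil0.88n\rceil,\qquad\sigma=\frac98,
\]
and for $i\in[r+1]$ set
\[
y_i=n-\sigma(i-1),\qquad z_i=\frac{100\Lambda}{y_i}.
\]
Since $0.88\sigma=0.99$, we have $n/200\le y_{r+1}\le n/100$. Hence $y_i\ge n/200$ and $z_i\le1/500$ for every $i\in[r+1]$. Let $R_i$ be the set of unallocated chores when agent $i$ arrives, and define
\[
\Psi_i=\sum_t\prod_{e\in R_i}\bigl(1+z_ic_t(e)\bigr).
\]

\begin{invariant}\label{inv:shrink}
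At the start of round $i\in[r+1]$, $\Psi_i\le e^{101\Lambda}$.
\end{invariant}

The invariant holds for $i=1$, because $\Psi_1\le ke^{z_1n}=ke^{100\Lambda}$ and $k\le e^\Lambda$.

\begin{lemma}\label{lem:residual}
If Invariant~\ref{inv:shrink} holds in round $i$, then $c_t(R_i)\le1.02\,y_i$ for every type $t$.
\end{lemma}
\begin{proof}
For $0\le u\le z_i$ we have $\log(1+u)\ge u/(1+z_i)$. So $z_ic_t(R_i)/(1+z_i)\le101\Lambda$. This gives $c_t(R_i)\le1.01(1+z_i)y_i\le1.02\,y_i$.
\end{proof}

Algorithm~\ref{alg:shrink} describes the first stage. In round $i$, the function $F$ is given by~\eqref{eq:F} with $R=R_i$ and $a_e^t=z_{i+1}c_t(e)$. Thus $\Psi_{i+1}=F(\one_S)$ when agent $i$ receives $S$.

\begin{algorithm}[htb]
\caption{Shrinking the remaining cost with a budget of $2$}\label{alg:shrink}
\For{$i=1,\dots,r$, where agent $i$ has cost function $c$}{
$G_1\gets\{e\in R_i:c(e)>2/3\}$; \ $G_2\gets R_i\setminus G_1$\;
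\For{$j=1,2$}{
$\pi_j\gets\dfrac{c(G_j)+0.04y_i}{c(R_i)+0.08y_i}$; \quad $p_j\gets\dfrac{1.2}{\pi_jy_i}$; \quad $x^j\gets p_j\one_{G_j}$\;
}
Choose $j\in\{1,2\}$ minimizing $F(x^j)$\;
Round $x^j$ to $S$ by Lemma~\ref{lem:round}, using $w\equiv1$, $\omega=1$ if $j=1$, and $w=c$, $\omega=2/3$ if $j=2$\;
Give $S$ to agent $i$, and set $R_{i+1}\gets R_i\setminus S$\;
}
\end{algorithm}

\begin{lemma}\label{lem:shrink}
Suppose that Invariant~\ref{inv:shrink} holds in round $i\le r$. For either choice of $j$, we have $p_j\le1$ and $c(S)\le2$. Moreover, $\pi_1+\pi_2=1$ and
\[
\pi_1F(x^1)+\pi_2F(x^2)\le\Psi_i.
\]
\end{lemma}
\begin{proof}
Write $y=y_i$, $z=z_i$ and $z'=z_{i+1}$. Clearly $\pi_1+\pi_2=1$. By Lemma~\ref{lem:residual}, the denominator of $\pi_j$ is at most $1.1y$. So $\pi_j\ge0.04/1.1$, and
\[
p_j\le\frac{33}y\le1,\qquad p_jc(G_j)\le1.2\cdot1.1<\frac43.
\]
If $j=1$, then $\sum_ex^1_e=p_1|G_1|\le\frac32p_1c(G_1)<2$. Lemma~\ref{lem:round}(ii) gives $|S|<3$, so $c(S)\le2$. If $j=2$, it gives $c(S)<4/3+2/3=2$.

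For the last claim, fix a type $t$ and define
\[
v_e=\frac{z'c_t(e)}{1+zc_t(e)},\qquad V_j=\sum_{e\in G_j}v_e,\qquad V=V_1+V_2.
\]
Since $z=z'(1-\sigma/y)$, every $e\in R_i$ satisfies
\begin{align*}
1+(1-x^j_e)z'c_t(e)
&=\bigl(1+zc_t(e)\bigr)\bigl(1+(\sigma/y-x^j_e)v_e\bigr)\\
&\le\bigl(1+zc_t(e)\bigr)\exp\bigl((\sigma/y-x^j_e)v_e\bigr).
\end{align*}
Hence term $t$ of $F(x^j)$ is at most $\exp(\sigma V/y-p_jV_j)$ times term $t$ of $\Psi_i$.

By Lemma~\ref{lem:residual}, $V\le z'c_t(R_i)\le1.02y/500$. Therefore $p_jV_j\le33\cdot1.02/500<0.1$. For $0\le s\le0.1$ we have $e^{-s}\le1-s+s^2/2\le1-0.95s$. Using $\pi_jp_j=1.2/y$ and $\sigma<1.14$, we obtain
\[
\sum_{j=1}^2\pi_je^{-p_jV_j}\le1-0.95\sum_{j=1}^2\pi_jp_jV_j=1-\frac{1.14\,V}y\le e^{-\sigma V/y}.
\]
So term $t$ of $\pi_1F(x^1)+\pi_2F(x^2)$ is at most term $t$ of $\Psi_i$. Summing over $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
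Run Algorithm~\ref{alg:shrink}. By Lemmas~\ref{lem:round} and~\ref{lem:shrink}, we have $\Psi_{i+1}\le\min_jF(x^j)\le\Psi_i$. So Invariant~\ref{inv:shrink} is maintained, and each of the first $r$ agents pays at most $2$. By Lemma~\ref{lem:residual}, every type then satisfies $c_t(R_{r+1})\le D:=0.0102\,n$.

Next run Algorithm~\ref{alg:countdown} on $R_{r+1}$, with these values of $D$ and $\Lambda$ and with $T=\lceil4D\rceil$. By Lemma~\ref{lem:countdown}, each of its agents pays at most $2$, and at most $8\Lambda$ chores remain. Give these to further agents, one each. The total number of agents used is at most
\[
r+2T+8\Lambda\le(0.88n+1)+(0.0816n+2)+8n/10^7<n.
\]
Every agent pays at most $2$ and has share at least $1$, so the allocation is $2$-MMS. All steps take polynomial time.
\end{proof}

\subsection{Lower Bound}

Li et al.~\cite{LLMW26} proved a lower bound of $2$ with $21$ types when $n$ is a multiple of $3$. A small change to their instance removes the divisibility condition.

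\begin{theorem}\label{thm:two-lower}
For every $n\ge18$, there is a list of at most $36$ binary types for which no algorithm has ratio below $2$.
\end{theorem}
\begin{proof}
Split $2n$ chores into seven groups of size at most $\lceil2n/7\rceil$. Any three groups contain at most $3(2n+6)/7\le n$ chores. For each of the $35$ triples of groups, choose $n$ chores outside the triple, and list the binary type with cost one exactly on them. Its share is $1$. Also list the type with cost one on all chores, whose share is $2$.

The first agent has this last type. With a ratio below $2$ she receives at most three chores, which lie in some triple of groups. Let all other agents have the type of this triple. They are $n-1$ agents sharing $n$ chores of cost one, so one of them pays at least twice her share.
\end{proof}

\section{Unknown Additive Cost Functions with Randomization}\label{sec:random}

Finally, suppose that no list is given, and that an oblivious adversary fixes the $n$ additive cost functions before the algorithm makes its random choices.

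\begin{theorem}\label{thm:random}
There are randomized online algorithms with the following guarantees.
\begin{enumerate}
\item[(a)] The allocation is $2$-MMS with probability at least $1-2ne^{-n/10^7}$.
\item[(b)] For any given integer $b\ge1$, the allocation is $(\Gamma(n,b)+18)$-MMS with probability at least $1-ne^{-2b}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), assume $n>10^6$, since otherwise the claim is vacuous, and use the algorithm of Theorem~\ref{thm:two}. For (b), use the two-stage algorithm in the proof of Theorem~\ref{thm:known} with the given $b$.

In both cases, apply the randomized procedure of Lemma~\ref{lem:round}. In Algorithm~\ref{alg:shrink}, choose $j$ with probability $\pi_j$. If some $p_j$ exceeds $1$, or if the last agent has arrived, give the current agent all remaining chores. The scaling and all these steps use only the current agent's costs.

For the analysis, define the potentials using the $k\le n$ cost functions fixed by the adversary. By the proof of Lemma~\ref{lem:countdown-potential} and by Lemma~\ref{lem:shrink}, each potential is a nonnegative supermartingale when stopped at the first violation of its invariant. Its initial value is at most $ne^{-\Lambda}$ times the threshold in that invariant. For the countdown stage of (a), we condition here on a run of the first stage without a violation.

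A nonnegative supermartingale that starts at $s$ ever exceeds $\theta$ with probability at most $s/\theta$. So each stage violates its invariant with probability at most $ne^{-\Lambda}$. If there is no violation, the bounds on the costs and on the number of agents hold exactly as before. There are two such stages in (a), where $\Lambda=n/10^7$, and one in (b), where $\Lambda=2b$.
\end{proof}

Since every allocation is $n$-MMS, the expected ratio in (a) is at most $2+e^{-\Omega(n)}$. The previous bound was $2+O(\sqrt{\log n/n})$~\cite{LWW26}. The constant $2$ in (a) is optimal: every randomized algorithm has a fixed binary instance on which its ratio is at least $2$ with constant probability~\cite{LWW26}.

\section{Conclusion and Open Problems}

Up to an additive constant, the deterministic competitive ratio is $\Gamma(n,m)$ without prior information, and $\Gamma(n,\min\{m,\log_2k\})$ with $k$ known additive types. In the second setting it equals $2$ for a range of $k$ that extends from a constant to an exponential in $n$.

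Some questions remain. Our constant $10^{-7}$ is surely far from the true threshold for the ratio $2$, and we do not know the exact ratio when $\log k$ is a larger constant multiple of $n$. For small $n$, it is open whether the ratio $2$ is achievable for all $k\le n$. For randomized algorithms and additive costs, the best expected ratio for large $n$ still lies between the lower bound $3/2$ of~\cite{LWW26} and $2$.

\end{document}
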